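\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\operatorname{N}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sym}{\mathfrak{S}}
\numberwithin{equation}{section}

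\title[Possible refinements of the McKay conjecture]{On the possible refinements of the McKay and Alperin--McKay conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Turull's refinement of the McKay conjecture is the strongest of its kind. Consider a multiplicative invariant of the degree, the field of values and the Brauer class of a character. If every finite group has a McKay bijection preserving it, then it is determined by the degree up to sign modulo $p$ and by the $p$-adic completions of the field and the class. For $p=2$ this determines all such invariants.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $G$ a finite group and $P$ a Sylow $p$-subgroup of $G$. The set $\Irr_{p'}(G)$ of irreducible characters of degree prime to $p$ consists of the height zero characters in the blocks of maximal defect. By the McKay conjecture, proved by Malle--Sp\"ath \cite{MS} for $p=2$ and by Cabanes--Sp\"ath \cite{CS} in general, there is a bijection
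$$\Irr_{p'}(G)\to\Irr_{p'}(\N_G(P)).$$
For $p=2$, Brough--Ruhstorfer \cite{BR} showed that it can be chosen to respect the Brauer correspondence, and Ruhstorfer \cite{R} went on to prove the Alperin--McKay conjecture for all $2$-blocks.

Such a bijection is expected to preserve much more. Isaacs--Navarro \cite{IN} proposed congruences between degrees. Navarro \cite{N} proposed equivariance under the decomposition group $\cH$ of $p$ in $\Gal(\Qab/\QQ)$; see \cite{NSV, Chen} for reductions to simple groups. Turull \cite{T} added $p$-local Schur indices. All three refinements concern the \emph{type}
$$t(\chi):=(\chi(1),\QQ(\chi),[\chi])$$
of a character, where $[\chi]$ is the Brauer class of the simple component of $\QQ(\chi)G$ belonging to $\chi$. Fix an embedding $\Qab\to\overline{\QQ}_p$, let $[\chi]_p$ be the image of $[\chi]$ in the Brauer group of $\QQ_p(\chi)$, and put
$$t_p(\chi):=(\pm\chi(1)\bmod p,\ \QQ_p(\chi),\ [\chi]_p).$$

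\begin{conj}[Turull]\label{turull}
For every finite group $G$ there is a bijection $\Irr_{p'}(G)\to\Irr_{p'}(\N_G(P))$ preserving $t_p$.
\end{conj}

In this article we ask whether this sequence of refinements can be continued. A \emph{multiplicative invariant} is a function $f$ on the irreducible characters of $p'$-degree of all finite groups, with values in a commutative monoid, such that $f(\chi)$ depends only on $t(\chi)$, $f(1_G)=1$ and $f(\chi\times\chi')=f(\chi)f(\chi')$. Examples are $t_p$, the degree or its $\ell$-part modulo any integer, the Frobenius--Schur indicator, and the property of having values in a given field. We call $f$ \emph{local} if for every finite group $G$ some bijection $\Irr_{p'}(G)\to\Irr_{p'}(\N_G(P))$ preserves $f$. The bijections for different groups need not be compatible in any way.

\begin{thm}\label{main}
Let $p$ be a prime and $f$ a local multiplicative invariant. Then $f(\chi)$ depends only on $t_p(\chi)$.
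\end{thm}

So Conjecture \ref{turull} implies every true refinement of this form. The theorem applies in particular to invariants preserved by Alperin--McKay bijections for all blocks of maximal defect. Small examples show that degrees and global fields of values are not preserved themselves; the point here is to exclude all intermediate invariants at once. For degrees we need neither multiplicativity nor a bijection.

\begin{thm}\label{degrees}
Let $h$ be a complex valued function on the positive integers prime to $p$. Suppose that
$$\sum_{\chi\in\Irr_{p'}(G)}h(\chi(1))=\sum_{\psi\in\Irr_{p'}(\N_G(P))}h(\psi(1))$$
for all finite groups $G$. Then $h(m)=h(n)$ whenever $m\equiv\pm n\bmod p$.
\end{thm}

In the same way, Navarro's group of Galois automorphisms cannot be replaced by any group that it does not contain.

\begin{cor}\label{galois}
Suppose that $\Gamma\leq\Gal(\Qab/\QQ)$ has equally many fixed points on $\Irr_{p'}(G)$ and on $\Irr_{p'}(\N_G(P))$ for all finite groups $G$. Then $\Gamma\leq\cH$.
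\end{cor}

For the prime $2$, a theorem of Ruhstorfer--Schaeffer Fry \cite{RSF} supplies the converse of Theorem \ref{main}.

\begin{cor}\label{two}
Let $p=2$. A multiplicative invariant $f$ is local if and only if $f(\chi)$ depends only on $\QQ_2(\chi)$.
\end{cor}

For odd $p$ the converse is Conjecture \ref{turull} itself. That is the more important problem, and we have not been able to solve it. Our results bound what can be true, and they construct no new character bijections. Apart from the use of \cite{RSF} in Corollary \ref{two}, they do not depend on the classification of finite simple groups.

\subsection*{Structure of the paper}
Section 2 introduces the monoid of types and describes when two types have the same $p$-adic completion. In Section 3 we reduce to invariants whose non-zero values are roots of unity. Section 4 treats fields of values and Brauer classes, and Section 5 treats degrees. The results above are proved in Section 6.

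\section{Types of characters}

\subsection{The monoid of types}

Let $\cT$ be the set of types of irreducible characters of $p'$-degree. We write Brauer groups additively and denote extension of scalars by a subscript. Then $\cT$ is a commutative monoid under
$$(n,F,\beta)(n',F',\beta'):=(nn',FF',\beta_{FF'}+\beta'_{FF'}),$$
and $t(\chi\times\chi')=t(\chi)t(\chi')$. Multiplicative invariants are the same as monoid homomorphisms defined on $\cT$.

For $n$ prime to $p$ the triple $[n]:=(n,\QQ,0)$ lies in $\cT$, being the type of the standard character of $\Sym_{n+1}$. Let $t=(n,F,\beta)$ and $t'=(n',F',\beta')$ be types with $F\subseteq F'$ and $m\beta=0$. Then
\begin{equation}\label{absorb}
t^m\,t'=[n]^m\,t'.
\end{equation}

Let $R$ be the monoid algebra of $\cT$ over $\CC$. For a finite group $G$ we set
$$\delta(G):=\sum_{\chi\in\Irr_{p'}(G)}t(\chi)-\sum_{\psi\in\Irr_{p'}(\N_G(P))}t(\psi)\in R.$$

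\begin{df}
A homomorphism $f:R\to A$ of commutative $\CC$-algebras is \emph{balanced} if $f(\delta(G))=0$ for all finite groups $G$.
\end{df}

A local multiplicative invariant $\cT\to M$ extends linearly to a balanced homomorphism $R\to\CC M$.

\subsection{Fields in which $p$ splits}

Let $E_n$ be the fixed field of the automorphism $\zeta\mapsto\zeta^p$ of the field of $(p^n-1)$th roots of unity. Then $E_n\subseteq E_{n'}$ for $n\mid n'$. The union $E$ of these fields is the fixed field of $\cH$, that is, the largest abelian extension of $\QQ$ in which $p$ splits completely. It contains imaginary quadratic fields.

\begin{lm}\label{localdegree}
Let $\ell$ and $s$ be primes different from $p$, and let $k\geq2$. Then $E$ contains a number field whose local degree at $\ell$ is divisible by $s^{k-1}$.
\end{lm}

\begin{proof}
Put $K_0:=\QQ(\zeta_{s^k})$, $K_1:=K_0(p^{1/s^k})$ and $K_2:=K_1(\ell^{1/s^2})$. These fields are Galois over $\QQ$.

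Suppose that $K_1=K_2$. By Kummer theory, $\ell^{s^{k-2}}=p^ax^{s^k}$ for some integer $a$ and some $x\in K_0$. As $p$ is unramified in $K_0$ we have $s^k\mid a$, so we may take $a=0$. Then the positive real number $\ell^{1/s^2}$ differs from $x$ by a root of unity, and so it lies in $\Qab$. This is impossible, because the field it generates is not normal over $\QQ$.

By Chebotarev's theorem there is therefore a prime $q\nmid p\ell s$ which splits completely in $K_1$ but not in $K_2$. Thus $s^k$ divides $q-1$, the prime $p$ is an $s^k$th power modulo $q$, and $\ell$ is not an $s^2$th power modulo $q$. In the subfield of degree $s^k$ of $\QQ(\zeta_q)$, the prime $p$ splits completely and the Frobenius element of $\ell$ has order divisible by $s^{k-1}$.
\end{proof}

For an abelian number field $K$, the Schur subgroup $S(K)$ of the Brauer group consists of the classes $[\chi]_K$ with $\QQ(\chi)\subseteq K$. We use the following theorem of Benard and Schacher; see \cite{BS} and \cite[Chapter 6]{Y}.

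\begin{thm}\label{benard}
Let $\gamma\in S(K)$ have order $m$. Then $\zeta_m\in K$. If $\sigma\in\Gal(K/\QQ)$ maps $\zeta_m$ to $\zeta_m^b$, then the Hasse invariants of $\gamma$ at a prime of $K$ and at its $\sigma$-conjugate differ by the factor $b$. In particular, $\gamma$ has the same local index at all primes above $p$.
\end{thm}

\begin{rem}
In \cite{T} the conjecture is phrased in terms of the order of $[\chi]_p$. By Theorem \ref{benard}, all classes of that order occur equally often among the Galois conjugates of $\chi$. Hence this makes no difference to Conjecture \ref{turull}.
\end{rem}

\begin{prop}\label{completion}
Let $\chi$ and $\chi'$ be irreducible characters of $p'$-degree with $\QQ_p(\chi)=\QQ_p(\chi')$ and $[\chi]_p=[\chi']_p$. Then there is an $n\geq2$ such that $E_n(\chi)=E_n(\chi')$ and such that $[\chi]$ and $[\chi']$ agree over this field.
\end{prop}

\begin{proof}
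The two characters have the same stabiliser in $\cH$, so $E(\chi)=E(\chi')$. Hence there is an $n$ with $E_n(\chi)=E_n(\chi')=:K$. The class $\gamma:=[\chi]_K-[\chi']_K$ lies in $S(K)$. Its order $m$ divides $\chi(1)\chi'(1)$ and so is prime to $p$. By assumption $\gamma$ splits at one prime above $p$, and by Theorem \ref{benard} it splits at all of them.

There are only finitely many places at which $\gamma$ does not split. By Lemma \ref{localdegree} we can choose a multiple $n'$ of $n$ such that $E_{n'}$ is not real and such that, at each finite place of this kind, the local degree of $KE_{n'}/K$ is divisible by $m$. Then $\gamma$ splits at every place of $KE_{n'}$. By the Albert--Brauer--Hasse--Noether theorem it splits over $KE_{n'}$.
\end{proof}

\section{Reduction to roots of unity}

Throughout this section $f:R\to A$ is balanced.

\subsection{Extraspecial groups}

\begin{lm}\label{extraspecial}
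If $p$ is odd, then $f([2])^{p-1}=1$.
\end{lm}

\begin{proof}
Let $V$ be the field of order $2^{p-1}$. On the space of functions $V\to\QQ$, the translations and the multiplications by additive characters of $V$ generate an extraspecial group $Q$, which acts absolutely irreducibly. The subgroup $P$ of order $p$ of $V^\times$ acts on this space by permutations. It normalises $Q$ and has no non-trivial fixed points on $Q/\mathrm{Z}(Q)$. So $G:=QP$ satisfies $\N_G(P)=\mathrm{Z}(Q)\times P$.

Let $\rho$ be the character of this rational representation of $G$. By Clifford theory, $\Irr_{p'}(G)$ consists of the $2p$ distinct characters $\mu$ and $\rho\mu$ with $\mu\in\Irr(G/Q)$. With $e:=(1,\QQ(\zeta_p),0)$ we obtain
$$\delta(G)=([2]^{p-1}-1)(1+(p-1)e).$$
The second factor is a unit of $R$, because $e$ is an idempotent.
\end{proof}

\subsection{Linear groups of degree two}

\begin{lm}\label{gl2}
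Let $p$ be odd and let $r\equiv1\bmod p$ be an odd prime power. Then $f([r])=1$.
\end{lm}

\begin{proof}
Let $G:=\GL_2(r)$ and $C:=\Irr(\FF_r^\times)$. The group $N$ of monomial matrices is the normaliser of a Sylow $p$-subgroup of $G$, and its image plays the same role in $\PGL_2(r)$. The characters of $p'$-degree of $G$ and $N$ fall into two families.

Each $\alpha\in C$ gives the character $\alpha\circ\det$ of $G$ and its product with the Steinberg character. Their types are $(1,\QQ(\alpha),0)$ and $(r,\QQ(\alpha),0)$. It also gives two linear characters of $N$, both of type $(1,\QQ(\alpha),0)$.

Each two-element subset $\omega=\{\alpha,\beta\}$ of $C$ gives a principal series character of $G$ of degree $r+1$ and an induced character of $N$ of degree $2$. The field of values of both is the fixed field $F_\omega$ of the stabiliser of $\omega$ in $\Gal(\Qab/\QQ)$. Both have Schur index one. Indeed, the restriction of the first to the affine group $\FF_r\rtimes\FF_r^\times$ contains the rational representation of degree $r-1$ exactly once. The restriction of the second to the group of permutation matrices contains the trivial character exactly once.

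In these families the centre of $G$ acts trivially if and only if $\alpha^2=1$, respectively $\alpha\beta=1$.

By Lemma \ref{extraspecial}, $f([2])$ is a unit. For each of the fields $F$ above put $e_F:=f([2])^{-1}f(2,F,0)$. These elements are idempotents, and
\begin{equation}\label{idem}
e_Fe_{F_1}\cdots e_{F_k}=e_{F_1}\cdots e_{F_k}\quad\text{whenever }F\subseteq F_1\cdots F_k.
\end{equation}
Moreover $f(n,F,0)=f([n])e_F$ whenever $(n,F,0)\in\cT$. Set $u:=f([r])-1$, $v:=f([r+1])-f([2])$ and
$$x:=\sum_{\alpha\in C}e_{\QQ(\alpha)},\qquad y:=\sum_\omega e_{F_\omega},\qquad z:=\sum_{\omega=\{\alpha,\alpha^{-1}\}}e_{F_\omega}.$$
Applying $f$ to $\delta(\GL_2(r))$ and $\delta(\PGL_2(r))$ gives $xu+yv=0$ and $2u+zv=0$. Hence $(2y-xz)u=0$, and it remains to show that $2y-xz$ is a unit.

The $e_F$ generate a finite-dimensional semisimple algebra. Let $\phi$ be a homomorphism from this algebra to $\CC$, and let $L$ be the compositum of the fields $F$ with $\phi(e_F)=1$. By \eqref{idem} we have $\phi(e_F)=1$ if and only if $F\subseteq L$. The characters in $C$ with values in $L$ form a cyclic group $C_L$ of even order $\phi(x)$.

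If $\omega=\{\alpha,\beta\}$ and $F_\omega\subseteq L$, then $\alpha\beta\in C_L$. There are $\phi(z)$ such subsets with product $1$. Multiplying by elements of $C_L$, we see that each of the $\phi(x)/2$ squares in $C_L$ is the product of exactly $\phi(z)$ such subsets. For a generator $\gamma$ of $C_L$, the subset $\{1,\gamma\}$ is a further one, since $\gamma$ is not a square in $C_L$. Thus $\phi(y)>\phi(x)\phi(z)/2$. So $\phi(2y-xz)\neq0$ for every $\phi$, as required.
\end{proof}

\subsection{Separation by characters}

\begin{prop}\label{separation}
Each $f([n])$ is a unit of finite order, and for each $t\in\cT$ there is a $k\geq1$ with $f(t)^{k+1}=f(t)$. If $f$ is surjective, then the $\CC$-algebra homomorphisms $A\to\CC$ separate the elements of $A$.
\end{prop}

\begin{proof}
For odd $p$, Lemmas \ref{extraspecial} and \ref{gl2} give $f([q])^{p-1}=1$ for all primes $q\neq p$. Let $p=2$ and let $q$ be an odd prime. The odd degree characters of $\PGL_2(q)$ have types $[1],[1],[q],[q]$, and its Sylow $2$-subgroups are dihedral and self-normalising. So $\delta(\PGL_2(q))=2([q]-1)$ and $f([q])=1$. This proves the first claim. The second follows from \eqref{absorb} with $t'=t$.

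If $f$ is surjective, then $A$ is generated by elements satisfying separable polynomials. Hence $A$ is a union of finite products of copies of $\CC$. It is therefore reduced, and its quotient by any prime ideal is $\CC$. The last claim follows.
\end{proof}

\section{Fields of values and Brauer classes}

\subsection{Symmetric groups}\label{symmetric}

We recall two standard facts, see \cite{F}. The characters of $p'$-degree of $\Sym_{p^k}$ are the $p^k$ hook characters. They are afforded over $\QQ$ and have degrees $\binom{p^k-1}{i}$ for $0\leq i<p^k$. If $N$ is the normaliser of a Sylow $p$-subgroup $P$ of $\Sym_{p^k}$, then
$$N/[P,P]\cong(\FF_p\rtimes\FF_p^\times)^k,$$
and $\Irr_{p'}(N)=\Irr(N/[P,P])$. Each factor has one character of type $[p-1]$, and its other characters are the $p-1$ linear characters of $\FF_p^\times$.

\subsection{General linear groups in characteristic $p$}

\begin{prop}\label{fields}
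Let $f$ be a local multiplicative invariant with values in the multiplicative monoid of $\CC$, and put $\lambda(n):=f([n])$.
\begin{enumerate}
\item[(a)] For each $n\geq2$ there is a type $c_n\in\cT$ with field $E_n$ and $f(c_n)\neq0$.
\item[(b)] If $\QQ_p(\chi)=\QQ_p(\chi')$ and $[\chi]_p=[\chi']_p$, then
$$\lambda(\chi'(1))f(\chi)=\lambda(\chi(1))f(\chi').$$
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Proposition \ref{separation}, $f$ has no zero on $\Irr_{p'}(\Sym_p)$. Since $f$ is local, it has no zero on $\Irr(\FF_p\rtimes\FF_p^\times)$ either. One of these characters has field $\QQ(\zeta_{p-1})$. By \eqref{absorb}, $f$ is therefore non-zero on every type whose field lies in $\QQ(\zeta_{p-1})$.

Now let $G:=\GL_n(p)$. Its Sylow normaliser is the Borel subgroup $B=UT$, where $U$ is the unitriangular group and $T$ is the diagonal torus. Every character in $\Irr_{p'}(B)$ has the form $\Ind_{UT_\psi}^B(\psi\mu)$, with $\psi$ a linear character of $U$ and $\mu\in\Irr(T_\psi)$. We have $U/[U,U]\cong\FF_p^{n-1}$, and $T$ induces all non-zero scalars on this space. So the Galois conjugates of $\psi$ are $T$-conjugate to $\psi$. As $T$ is abelian of exponent $p-1$, all characters in $\Irr_{p'}(B)$ have values in $\QQ(\zeta_{p-1})$. Thus $f$ has no zero on $\Irr_{p'}(B)$, and hence none on $\Irr_{p'}(G)$.

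By \cite{G}, the cuspidal characters of $G$ have degree $\prod_{i=1}^{n-1}(p^i-1)$. They are parametrised, compatibly with Galois conjugation, by the orbits of length $n$ of $\theta\mapsto\theta^p$ on $\Irr(\FF_{p^n}^\times)$. A faithful $\theta$ gives a character with field of values $E_n$, and we let $c_n$ be its type.

(b) Choose $n$ as in Proposition \ref{completion}. Then
$$[\chi'(1)]\,t(\chi)\,c_n=[\chi(1)]\,t(\chi')\,c_n$$
in $\cT$. Apply $f$ and cancel $f(c_n)$.
\end{proof}

\section{Degrees}

\subsection{Multiplicative functions with a reflection symmetry}

The idea that a symmetry under $i\mapsto p-i$ forces a multiplicative function to behave like a Dirichlet character occurs in Mangerel's work on the Liouville function \cite{M}. We need the following elementary form of it.

\begin{lm}\label{reflection}
Let $\lambda$ be a completely multiplicative function from the positive integers prime to $p$ to $\CC^\times$. Suppose that $\lambda(p^k-i)=\lambda(i)$ whenever $k\geq1$, $0<i<p^k$ and $p\nmid i$. Then $\lambda$ is an even Dirichlet character modulo $p$.
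\end{lm}

\begin{proof}
Define $g:\FF_p^\times\to\CC^\times$ by $g(i):=\lambda(i)$ for $0<i<p$. Then $g(-x)=g(x)$. We show by induction on $a<p$ that $g(ax)=\lambda(a)g(x)$ for all $x$. This is clear for $a=1$, so let $1<a<p$.

Two of the points $0,x,\dots,(a-1)x$ of the circle $\mathbb{R}/p\mathbb{Z}$ are at distance at most $p/a$. So there are integers $j,y$ with $0<j<a$, $0<y<p/a$ and $jx\equiv\pm y\bmod p$. The induction hypothesis for $j$ gives
$$\lambda(j)g(ax)=g(ay)=\lambda(a)\lambda(y)=\lambda(a)g(jx)=\lambda(a)\lambda(j)g(x).$$
This completes the induction. Hence $g$ is an even character of $\FF_p^\times$.

Next we show by induction on $n$ that $\lambda(n)=g(n)$. Let $p^{k-1}<n<p^k$ with $k\geq2$ and $p\nmid n$. Write $p^k=jn+y$ with $0<j<p$ and $0<y<n$. Then $y$ is prime to $p$, and
$$\lambda(j)\lambda(n)=\lambda(y)=g(y)=g(j)g(n).$$
Since $\lambda(j)=g(j)$, the result follows.
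\end{proof}

\subsection{The congruence}

\begin{prop}\label{congruence}
Let $f:R\to\CC$ be balanced and put $\lambda(n):=f([n])$. Suppose that $f(t(\chi))=\lambda(\chi(1))$ whenever $\QQ_p(\chi)=\QQ_p$ and $[\chi]_p=0$. Then $\lambda$ is an even Dirichlet character modulo $p$.
\end{prop}

\begin{proof}
By Proposition \ref{separation} the values of $\lambda$ are roots of unity. The hypothesis applies to all characters listed in Section \ref{symmetric}. So $f(\delta(\Sym_{p^k}))=0$ reads
\begin{equation}\label{hooks}
\sum_{i=0}^{p^k-1}\lambda\left(\binom{p^k-1}{i}\right)=\bigl(p-1+\lambda(p-1)\bigr)^k.
\end{equation}

We claim that $\lambda(p-1)=1$. For $p=2$ there is nothing to prove. For $p\geq5$, take $k=1$ in \eqref{hooks} and cancel the term with $i=1$. We are left with $p-1$ roots of unity whose sum is $p-1$. They all equal $1$, and the term with $i=p-2$ is $\lambda(p-1)$.

For $p=3$ we use $\SL_2(3)$, whose Sylow $3$-normaliser is cyclic of order $6$. Let $\rho$ be its rational valued irreducible character of degree $2$, and let $e:=(1,\QQ(\zeta_3),0)$. Then $\delta(\SL_2(3))=(t(\rho)-1)(1+2e)$, and so $f(t(\rho))=1$. The class $[\rho]$ is that of the Hamilton quaternions, which split over $\QQ_3$. Hence $\lambda(2)=1$. This proves the claim.

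The right hand side of \eqref{hooks} is now $p^k$, so every term on the left equals $1$. The identity
$$i\binom{p^k-1}{i}=(p^k-i)\binom{p^k-1}{i-1}$$
then gives $\lambda(i)=\lambda(p^k-i)$ for $0<i<p^k$ with $p\nmid i$. Now apply Lemma \ref{reflection}.
\end{proof}

\section{Consequences}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $f:\cT\to M$ is surjective. Proposition \ref{separation}, applied to $R\to\CC M$, shows that the monoid homomorphisms $M\to\CC$ separate the elements of $M$. The composite of $f$ with any of them is again local. So we may assume that $f$ has values in $\CC$.

Put $\lambda(n):=f([n])$. Proposition \ref{fields}(b), with $\chi'$ a trivial character, shows that the hypothesis of Proposition \ref{congruence} holds. Hence $\lambda$ is an even Dirichlet character modulo $p$. If $t_p(\chi)=t_p(\chi')$, then $\lambda(\chi(1))=\lambda(\chi'(1))\neq0$. Proposition \ref{fields}(b) now yields $f(\chi)=f(\chi')$.
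\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
Let $R_0$ be the subalgebra of $R$ spanned by the elements $[n]$. Let $\pi:R\to R_0$ be the homomorphism with $\pi(n,F,\beta)=[n]$, and let $I$ be the linear span of all $\pi(\delta(G))$. By assumption, the linear extension of $h$ to $R_0$ vanishes on $I$.

We first show that $I$ is an ideal. Given $n$ prime to $p$, choose $a\geq1$ with $n\mid p^a-1$. Let $K$ be the semidirect product of $\FF_{p^a}$ with the subgroup of order $n$ of $\FF_{p^a}^\times$. Since $K$ has a normal Sylow $p$-subgroup,
$$\pi(\delta(G\times K))=\pi(\delta(G))\left(n\cdot[1]+\frac{p^a-1}{n}\cdot[n]\right).$$
It follows that $[n]I\subseteq I$.

The composite $R\to R_0\to R_0/I$ is surjective and balanced. Composing it with any homomorphism $R_0/I\to\CC$ gives a map to which Proposition \ref{congruence} applies, since that map depends only on degrees. So if $m\equiv\pm n\bmod p$, then every homomorphism $R_0/I\to\CC$ vanishes on $[m]-[n]$. By Proposition \ref{separation} we have $[m]-[n]\in I$, and therefore $h(m)=h(n)$.
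\end{proof}

\begin{proof}[Proof of Corollary \ref{galois}]
Put $f(\chi):=1$ if $\Gamma$ fixes $\chi$, and $f(\chi):=0$ otherwise. This is a multiplicative invariant. By assumption its linear extension is balanced. The proof of Proposition \ref{fields}(a) uses a bijection only for the groups $\Sym_p$ and $\GL_n(p)$. For these the McKay equality is classical, so the assumption provides bijections preserving $f$. Hence $\Gamma$ fixes every $E_n$, and so $\Gamma\leq\Gal(\Qab/E)=\cH$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
The $2$-local Schur index of a character is at most $2$, see \cite{Y}, and it divides the degree. So $[\chi]_2=0$ when $\chi(1)$ is odd, and $t_2(\chi)$ carries the same information as $\QQ_2(\chi)$. One implication now follows from Theorem \ref{main}.

Conversely, by \cite{RSF} together with the reduction in \cite{NSV}, every finite group $G$ has an $\cH$-equivariant bijection $\Irr_{2'}(G)\to\Irr_{2'}(\N_G(P))$. Such a bijection preserves stabilisers in $\cH$, and hence the fields $\QQ_2(\chi)$.
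\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} M. Benard and M. M. Schacher, The Schur subgroup II, \emph{J. Algebra} 22 (1972), 378--385.

\bibitem{BR} J. Brough and L. Ruhstorfer, On the Alperin--McKay conjecture for $2$-blocks of maximal defect, arXiv:2108.05637.

\bibitem{CS} M. Cabanes and B. Sp\"ath, The McKay conjecture on character degrees, arXiv:2410.20392.

\bibitem{Chen} S. Chen, A reduction theorem for the Alperin--McKay--Navarro conjecture, arXiv:2609.33507.

\bibitem{F} P. Fong, The Isaacs--Navarro conjecture for symmetric groups, \emph{J. Algebra} 260 (2003), 154--161.

\bibitem{G} J. A. Green, The characters of the finite general linear groups, \emph{Trans. Amer. Math. Soc.} 80 (1955), 402--447.

\bibitem{IN} I. M. Isaacs and G. Navarro, New refinements of the McKay conjecture for arbitrary finite groups, \emph{Ann. of Math.} 156 (2002), 333--344.

\bibitem{MS} G. Malle and B. Sp\"ath, Characters of odd degree, \emph{Ann. of Math.} 184 (2016), 869--908.

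\bibitem{M} A. P. Mangerel, On a Goldbach-type problem for the Liouville function, \emph{Int. Math. Res. Not.} (2024).

\bibitem{N} G. Navarro, The McKay conjecture and Galois automorphisms, \emph{Ann. of Math.} 160 (2004), 1129--1140.

\bibitem{NSV} G. Navarro, B. Sp\"ath and C. Vallejo, A reduction theorem for the Galois--McKay conjecture, \emph{Trans. Amer. Math. Soc.} 373 (2020), 6157--6183.

\bibitem{R} L. Ruhstorfer, The Alperin--McKay conjecture for the prime $2$, arXiv:2204.06373.

\bibitem{RSF} L. Ruhstorfer and A. A. Schaeffer Fry, The McKay--Navarro conjecture for the prime $2$, \emph{Adv. Math.} (2025).

\bibitem{T} A. Turull, Strengthening the McKay conjecture to include local fields and local Schur indices, \emph{J. Algebra} 319 (2008), 4853--4868.

\bibitem{Y} T. Yamada, \emph{The Schur subgroup of the Brauer group}, Lecture Notes in Mathematics 397, Springer, 1974.

\end{thebibliography}

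\end{document}
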